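\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent {\em Proof:}}{\hspace*{\fill}\mbox{$\diamond$}\par\medskip}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Classifying the approximate eigenvector computations \\
       that implement regularization exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fast approximation algorithm sometimes returns the exact solution of a
regularized problem.
Mahoney and Orecchia proved that the heat kernel, PageRank and lazy random walk
matrices of a graph solve regularized versions of the semidefinite program for
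the smallest nontrivial Laplacian eigenvector.
They left open the case of methods that renormalize their iterate, such as the
Power, Lanczos and Conjugate Gradient methods.
We ask: Which procedures have a regularizer that does not depend on the input
graph?

We answer this question for all analytic spectral filters and all distributions
of the starting vector, with no assumption on the regularizer.
For matrices, the three known families, with real exponents allowed, are the
only ones.
For normalized vectors there are exactly four procedures: PageRank from a fixed
seed, and the square roots of the heat kernel, of PageRank and of one lazy step,
applied to a uniformly random seed.
In particular, the Power Method has no regularizer, for any number of steps and
any starting distribution.
We prove the same for every nontrivial truncation of the Lanczos method on at
least eight vertices, and for Conjugate Gradient truncated after five or more
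steps.
\end{abstract}

\section{Introduction}
\label{sxn:intro}

A standard way to make a computation less sensitive to noise is to add a penalty
to its objective.
The penalty expresses a prior preference among solutions, so it is chosen before
the data are seen, although its weight may be tuned afterwards.
Stopping an iterative method early often has a similar effect at a much lower
cost, and one would like to know when the two devices are really the same.

For the smallest nontrivial eigenvector of a graph Laplacian $L$, Mahoney and
Orecchia~\cite{MO} gave sufficient conditions for a density matrix $X$ to
minimize $L\bullet X+F(X)/\eta$.
They deduced that three diffusion matrices do so, with $F$ an entropy, a
log-determinant or a $p$-norm.
An eigenvector algorithm, however, does not form a matrix.
It transforms a seed vector and returns a unit vector, and the renormalization
is the difficulty that~\cite{MO} identifies for the Power, Lanczos and Conjugate
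Gradient methods.
We know of two normalized procedures for which a regularizer has been found:
PageRank from a fixed seed, by Mahoney, Orecchia and Vishnoi~\cite{MOV}, and the
heat kernel from a uniformly random seed, by Carmon, Duchi, Sidford and
Tian~\cite{CDST}.
This leaves the general question:
\begin{itemize}
\item
Which approximate eigenvector computations minimize the Rayleigh quotient plus
a multiple of one fixed penalty, on every graph?
\end{itemize}
We allow an arbitrary penalty, which need not be convex, continuous or
rotationally invariant, and we allow its weight to depend arbitrarily on the
graph.
Our results are as follows.
\begin{itemize}
\item
The matrix $f(L)/\Tr f(L)$ has a regularizer if and only if $f$ is an
exponential or a power of an affine function (Theorem~\ref{thm:matrix}).
This is the converse of the result of~\cite{MO}.
\item
The unit vector $f(L)s/\|f(L)s\|$, with $s$ drawn from a distribution $\nu$, has
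a regularizer for exactly four families of pairs $(f,\nu)$
(Theorem~\ref{thm:vector}).
Two are those of~\cite{MOV,CDST}, and the other two appear to be new.
This is our main result.
\item
The Power, Lanczos and Conjugate Gradient methods have no regularizer, whatever
$\nu$ is (Theorem~\ref{thm:iter}, which gives the exact ranges).
\end{itemize}

The nature of the obstruction is easiest to see for a fixed seed $s$.
Suppose that the output $x$ is such that $Lx$ is not in the span of $s$ and $x$.
Then a small rotation fixing $s$ lowers the Rayleigh quotient of $x$.
The procedure did not choose the rotated vector, so that vector must carry a
larger penalty.
But it is the output for the rotated Laplacian, and we can repeat the argument.
After a full turn we are back at $x$ with a larger penalty, which is absurd.
Thus $Lx$ must be a combination of $s$ and $x$, as it is for PageRank.
A general seed distribution has no such symmetry, and for the uniform
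distribution rotations give no information.
Most of our work goes into deciding when cycles of this kind exist nevertheless.

\section{Overview of the problem and the procedures considered}
\label{sxn:background}

Fix $n+1$ vertices, where $n\ge4$, and a diagonal matrix $D$ of positive degrees.
We consider all connected, weighted, undirected graphs with these degrees.
Self-loops are allowed, as in~\cite{PM}.
As in~\cite{MO}, the normalized Laplacian $L=I-D^{-1/2}A_GD^{-1/2}$ of a graph
$G$ is viewed as an operator on $(D^{1/2}1)^\perp$, which we identify with
$\R^n$.
Its spectrum lies in $(0,2]$.
For $0<\lambda_0<1$, the operator $\lambda_0I$ comes from the adjacency matrix
$(1-\lambda_0)D+\lambda_0D11^TD/\Tr D$, whose entries are all positive.
Hence \emph{every symmetric matrix close to $\lambda_0I$ is a Laplacian}.

We write $A\bullet B=\Tr(AB)$ for symmetric matrices.
A \emph{procedure} assigns to each Laplacian $L$ a density matrix $X(L)$.
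It is \emph{regularized} if there is a function $F$ on density matrices, with
values in $\R\cup\{+\infty\}$ and not identically $+\infty$, such that for every
$L$ there is an $\eta=\eta(L)>0$ for which $X(L)$ is an optimal solution of
\begin{eqnarray*}
{\sf (F,\eta)\mbox{-}SDP:} & \min & L\bullet X+\tfrac1\eta F(X)\\
 & \mbox{s.t.} & \Tr X=1,\quad X\succeq0 .
\end{eqnarray*}
The function $F$ may depend on $D$ and on all the parameters of the procedure.
It may not depend on $L$, since otherwise every procedure would qualify.

A \emph{seed} is a random unit vector $s$ whose law $\nu$ does not depend on $L$.
Signs will not matter, so we take $\nu$ to be invariant under $s\mapsto-s$, and
we call the seed \emph{fixed} if $\nu$ is supported on one pair $\pm s$.
An algorithm that turns $s$ into a unit vector $x$ defines the procedure
$X(L)=\E[xx^T]$, and then $L\bullet X(L)$ is its expected Rayleigh quotient.
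We study the following procedures.
\begin{itemize}
\item
\textbf{Spectral filters.}
A \emph{filter} is a positive, strictly decreasing, real-analytic function $f$
on $(0,2]$, considered up to a constant factor.
Its \emph{matrix procedure} is $X(L)=f(L)/\Tr f(L)$, and its \emph{vector
procedure} outputs $x=f(L)s/\|f(L)s\|$.
In symmetrized form, the heat kernel, PageRank and one lazy step are given by
$e^{-t\lambda}$, $(c+\lambda)^{-1}$ and $c-\lambda$.
These are filters for $t>0$, $c\ge0$ and $c>2$, respectively.
\item
\textbf{Power Method.}
After $k$ steps, with renormalization at each step, $x$ is proportional to
$(cI-L)^ks$.
More generally, a \emph{polynomial method} outputs $x\propto f(L)s$ for a fixed
nonconstant polynomial $f$, and anything at all if $f(L)s=0$.
\item
\textbf{Lanczos.}
The output minimizes $x^TLx$ over the unit vectors of the Krylov space
$K_k=\operatorname{span}(s,Ls,\dots,L^{k-1}s)$.
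It is unique up to sign, because the compression of $L$ to $K_k$ is an unreduced
tridiagonal matrix.
\item
\textbf{Conjugate Gradient.}
For a fixed $c\ge0$, let $M=L+cI$.
The $k$-th iterate for the PageRank system $My=s$ is the vector $y\in K_k$ with
$s-My\perp K_k$, and the output is $y/\|y\|$.
\end{itemize}

Finally, for $\beta>0$ we put $g_r(\beta)=(\beta^r-1)/r$ if $r\neq0$, and
$g_0(\beta)=\log\beta$.

\section{Approximation procedures with and without a regularizer}
\label{sxn:main}

\subsection{A necessary condition for solving a regularized SDP}

A \emph{cycle} of a procedure is a sequence of Laplacians
$L_1,\dots,L_m,L_{m+1}=L_1$ such that
$$
L_j\bullet X(L_{j+1})<L_j\bullet X(L_j)\qquad\mbox{for all } j .
$$
Where $X$ is smooth, we also consider the differential form $\omega=L\bullet dX$.
Its exterior derivative is $d\omega(A,B)=A\bullet dX(B)-B\bullet dX(A)$.
The following structural theorem adapts a classical criterion of consumer theory,
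due to Ville and to Hurwicz and Richter~\cite{HR}.

\begin{theorem}
\label{thm:cycle}
\begin{enumerate}
\item
A regularized procedure has no cycle.
\item
Let $\mathcal U$ be a set of Laplacians that is open in its affine span.
If $X$ is smooth on $\mathcal U$ and has no cycle in $\mathcal U$, then
$\omega\wedge d\omega=0$ on $\mathcal U$.
\end{enumerate}
\end{theorem}
\begin{proof}
Along a cycle, optimality of $X(L_j)$ gives $F(X(L_j))<F(X(L_{j+1}))$ for all
$j$, which is impossible.

Now suppose that $\omega\wedge d\omega\ne0$ at $L_0$, and let $J=dX$ at $L_0$.
There are directions $N,A,B$ with $\omega(N)=1$, $\omega(A)=\omega(B)=0$ and
$d\omega(A,B)<0$.
The curve $A(t)=A\cos t+B\sin t$ satisfies
$\int_0^{2\pi}A(t)\bullet JA'(t)\,dt=\pi\,d\omega(A,B)<0$.
So, for large $m$ and $A_j=A(2\pi j/m)$, the numbers
$\sigma_j=A_j\bullet J(A_{j+1}-A_j)$ have a negative mean $\bar\sigma$.
Choose $c_1,\dots,c_m,c_{m+1}=c_1$ with $c_{j+1}-c_j+\sigma_j=\bar\sigma$.
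By the implicit function theorem there are $\tau_j=O(\eps^2)$ such that
$L_j=L_0+\eps A_j+\tau_jN$ satisfies
$L_0\bullet X(L_j)=L_0\bullet X(L_0)+\eps^2c_j$.
Then
$$
L_j\bullet\big(X(L_{j+1})-X(L_j)\big)=\eps^2(c_{j+1}-c_j+\sigma_j)+O(\eps^3),
$$
which is negative for small $\eps>0$.
\end{proof}

\noindent
Two remarks will be useful.
First, all our negative results establish the existence of a cycle.
By the same proof, they also exclude penalties that depend on the entire
distribution of $x$, and not only on its second moment.
Second, $I\bullet dX=0$, so multiples of $I$ may be dropped from the first factor
of $\omega$.

\subsection{The classification of regularized spectral filters}

In this section we prove the following two theorems.

\begin{theorem}
\label{thm:matrix}
The matrix procedure of a filter $f$ is regularized if and only if $f(\lambda)$
is $e^{-t\lambda}$, $(c+\lambda)^{-p}$ or $(c-\lambda)^p$, where $t,p>0$.
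\end{theorem}

\begin{theorem}
\label{thm:vector}
Let $f$ be a filter and let $\nu$ be any seed distribution.
The vector procedure is regularized if and only if either
\begin{enumerate}
\item
the seed is fixed and $f(\lambda)=(c+\lambda)^{-1}$; or
\item
the seed is uniform on the sphere and $f(\lambda)^2$ is $e^{-t\lambda}$,
$(c+\lambda)^{-1}$ or $c-\lambda$.
\end{enumerate}
In these cases $F$ can be chosen convex.
In all other cases the procedure has a cycle.
\end{theorem}

\paragraph{Scale invariance and the form of the filter.}
Neither procedure changes when $f(L)$ is multiplied by a scalar.
This already restricts $f$, much as homogeneity singles out the power means among
all quasi-arithmetic means~\cite{HLP}.

\begin{lemma}
\label{lem:form}
Let $f$ be analytic near $\lambda_0\in(0,1)$, with $f(\lambda_0)=1$ and
$f'(\lambda_0)\ne0$.
Suppose that its matrix procedure, or its vector procedure for some $\nu$, has no
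cycle near $\lambda_0I$.
Then $\lambda=\lambda_0+b\,g_r(f(\lambda))$ near $\lambda_0$, for some $r\in\R$
and $b\neq0$.
\end{lemma}
\begin{proof}
Let $\zeta=f/f'$.
The output is constant along the curve $\tau\mapsto f^{-1}(e^\tau f(L))$, whose
initial velocity is $\zeta(L)$.
Contracting $\omega\wedge d\omega=0$ with this vector gives
$(L\bullet dX)\wedge(\zeta(L)\bullet dX)=0$.
Put $L=\lambda I+\eps H$.
The coefficient of $\eps^3$ yields, at the point $\lambda I$,
\begin{equation}
\label{eqn:zeta}
\zeta''(\lambda)\,(H\bullet dX)\wedge(H^2\bullet dX)=0 .
\end{equation}
At this point, $C\bullet dX(A)$ is a nonzero multiple of the bilinear form
$$
\tfrac1n\Tr(CA)-\tfrac1{n^2}\Tr C\,\Tr A
\qquad\mbox{or}\qquad
\E\big[s^TCAs-(s^TCs)(s^TAs)\big],
$$
for the matrix and the vector procedure, respectively.
Both forms are positive semidefinite.
The first vanishes at $(C,C)$ only if $C$ is a multiple of $I$, and the second
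only if every point of the support of $\nu$ is an eigenvector of $C$.
Take a unit vector $s_0$, in the support of $\nu$ in the second case, and choose
$H$ so that $s_0,Hs_0,H^2s_0$ are independent.
Then the form is positive definite on the plane spanned by $H$ and $H^2$, and
(\ref{eqn:zeta}) gives $\zeta''=0$.
Thus $d\lambda/d\log f=b+r(\lambda-\lambda_0)$ with $b\ne0$, and we integrate.
\end{proof}

\noindent
For a filter, the conclusion extends to $(0,2]$ by analyticity.
The cases $r=0$, $r=-1/p$ and $r=1/p$ are the three families of
Theorem~\ref{thm:matrix}.
Conversely, for these families $X=f(L)/\Tr f(L)$ satisfies $g_r(X)=aI-\eta L$
for some $a$ and some $\eta>0$.
This is the optimality condition of~\cite[Theorem~1]{MO} for the convex function
$F(X)=\Tr G(X)$, where $G'=g_r$.
Theorem~\ref{thm:matrix} follows.

\paragraph{Analytic continuation and generic directions.}
For the vector procedure we use $B=f(L)$ as the variable.
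By Lemma~\ref{lem:form}, up to a constant factor,
\begin{equation}
\label{eqn:omega}
\omega=g_r(B)\bullet dX,\qquad X=\E\left[\frac{Bss^TB}{\|Bs\|^2}\right].
\end{equation}
This form is real-analytic on the whole positive definite cone.
For a four-dimensional subspace $U$, let $\cP_U$ be the convex set of positive
definite $B$ that act as the identity on $U^\perp$.
We call $(r,\nu)$ \emph{integrable} if (\ref{eqn:omega}) satisfies
$\omega\wedge d\omega=0$ on every $\cP_U$.
Theorem~\ref{thm:cycle} and analytic continuation from a neighborhood of $I$ in
$\cP_U$ give the following.
\begin{quote}
$(*)$ Let $f$ have the form in Lemma~\ref{lem:form}.
If its vector procedure has no cycle among the $L$ near $\lambda_0I$ with
$\operatorname{rank}(L-\lambda_0I)\le4$, then $(r,\nu)$ is integrable.
\end{quote}
The gain is that $B$ may now approach a singular matrix, whether or not it comes
from a graph.

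For a unit vector $h$, write
$$
z_0=h^Ts,\qquad P=I-hh^T,\qquad \hat s=Ps/\|Ps\| .
$$
Call $h$ \emph{generic} if $\E\|Ps\|^{-2}<\infty$ and $z_0\ne0$ almost surely.
Since $n\ge4$, the function $\|Ps\|^{-2}$ is integrable in $h$ over the sphere.
So almost every $h$ is generic, by Fubini's theorem.
We will recognize the uniform distribution by two tests.

\begin{lemma}
\label{lem:harmonic}
The seed is uniform if either (a) $\E[z_0Ps/\|Ps\|^2]=0$ for almost every $h$, or
(b) $\E[\hat s\hat s^T]=P/(n-1)$ for almost every $h$.
\end{lemma}
\begin{proof}
For fixed $s$, consider the functions of $h$ on the sphere
$$
\psi_1=\sum_{j\ge1}\frac{z_0^{2j}}{2j},\qquad
\psi_2=\sum_{j\ge1}\frac{z_0^{2j}}{2j(2j-1)} .
$$
The spherical gradient and Hessian of $z_0$ are $Ps$ and $-z_0P$.
Hence $\nabla\psi_1=z_0Ps/\|Ps\|^2$, and the trace-free Hessian of $\psi_2$ is
$\nabla_0^2\psi_2=\hat s\hat s^T-P/(n-1)$.
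Let $Y$ be a spherical harmonic of even degree $l\ge2$, with eigenvalue
$\kappa=l(l+n-2)>n-1$.
Integration by parts and Bochner's formula give
\begin{align*}
\int\nabla\psi_1\cdot\nabla Y&=\kappa\int\psi_1Y,\\
\int\nabla_0^2\psi_2\bullet\nabla^2Y&=\frac{(n-2)\kappa(\kappa-n+1)}{n-1}\int\psi_2Y .
\end{align*}
(The singularities of $\psi_1$ and of $\nabla^2\psi_2$ at $\pm s$ are logarithmic
and produce no boundary terms.)
By the Funk--Hecke and Rodrigues formulas, $\int z_0^{2j}Y=\gamma_{j,l}Y(s)$,
where $\gamma_{j,l}=0$ for $2j<l$ and $\gamma_{j,l}>0$ otherwise.
So both right-hand sides are positive constant multiples of $Y(s)$.
Taking expectations, either hypothesis gives $\E Y(s)=0$.
These moments determine the symmetric measure $\nu$.
\end{proof}

\paragraph{Nonuniform seeds and filters other than PageRank.}
We now send one eigenvalue of $B$ to zero and compute the leading term of
$\omega\wedge d\omega$.

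\begin{lemma}
\label{lem:generic}
If $(r,\nu)$ is integrable and $r\ne-1$, then $\nu$ is uniform.
\end{lemma}
\begin{proof}
Fix a generic $h$.
For a unit vector $e\perp h$, write $s=z_0h+z_1e+s'$ with $s'\perp h,e$.
For almost every $e$, both $z_1$ and $s'$ are almost surely nonzero.
Fix such an $e$, and let
$$
E_0=hh^T,\qquad E_1=ee^T,\qquad E_2=he^T+eh^T .
$$
We work at $B=I+(\eps-1)E_0+(\phi-1)E_1$, with $0<\phi<1$ fixed and $\eps\to0$.
Put $S_0=\phi^2z_1^2+\|s'\|^2$ and $S=\|Bs\|^2=\eps^2z_0^2+S_0$, and define
functions of $\phi$ by
$$
a=\E[z_0^2/S_0],\qquad y=\phi\,\E[z_0z_1/S_0],\qquad v=\phi^2\,\E[z_1^2/S_0].
$$
Then $a>0$ and $v'>0$.
Also $y^2/a\le v$ by the Cauchy--Schwarz inequality, and $v\to0$ as $\phi\to0$.

Let $\partial_i$ denote the derivative in the direction $E_i$, and let
$X_{00}=h^TXh$, $X_{01}=h^TXe$ and $X_{11}=e^TXe$.
The three derivatives of $S$ are $2\eps z_0^2$, $2\phi z_1^2$ and
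$2(\eps+\phi)z_0z_1$.
We differentiate (\ref{eqn:omega}) and apply dominated convergence, using
$\eps|z_0|\le\sqrt S$, $\phi|z_1|\le\sqrt S$ and $\E[1/S_0]<\infty$.
This gives
$$
\begin{array}{c|ccc}
 & \partial_0 & \partial_1 & \partial_2\\ \hline
X_{00} & 2\eps a+o(\eps) & \eps^2a'+o(\eps^2) & 2\eps y/\phi+o(\eps)\\
X_{01} & y+o(1) & \eps y'+o(\eps) & O(1)\\
X_{11} & O(\eps) & v'+o(1) & O(1)
\end{array}
$$
Write $g=g_r$.
The three derivatives of $g(B)$ are $\eps^{r-1}E_0$, $\phi^{r-1}E_1$ and
$\Delta E_2$, where $\Delta=(g(\phi)-g(\eps))/(\phi-\eps)$.
So $\omega_i=\omega(E_i)$ and $\omega_{ij}=d\omega(E_i,E_j)$ are given by
\begin{align*}
\omega_0&=\eps g(\eps)(2a+o(1))+O(\eps),\\
\omega_1&=\eps^2g(\eps)(a'+o(1))+g(\phi)v'+o(1),\\
\omega_2&=\eps g(\eps)(2y/\phi+o(1))+O(1),\\
\omega_{12}&=-2\eps\Delta(y'+o(1))+O(1),\\
\omega_{20}&=2\Delta(y+o(1))-2\eps^r(y/\phi+o(1)),\\
\omega_{01}&=\eps^{r+1}(a'+o(1))+O(\eps).
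\end{align*}
Integrability says that
$\omega_0\omega_{12}+\omega_1\omega_{20}+\omega_2\omega_{01}=0$.

If $r\ge0$, the first and third products tend to zero.
The second is $2\Delta(g(\phi)v'y+o(1))$, with $\Delta$ bounded away from zero.
Hence $y=0$.

If $r<0$, then $g(\eps)\sim\eps^r/r$ and $\Delta\sim-\eps^r/(r\phi)$.
Multiplying the identity by $r^2\phi/2$, we obtain
$$
\eps^{2r+2}(2ay'-ya')-r(r+1)\,\eps^r g(\phi)v'y=o(\eps^{2r+2}+\eps^r).
$$
For $-2<r<0$ the power $\eps^r$ dominates, and $y=0$ because $r\neq-1$.
For $r<-2$ we get $2ay'-ya'=0$, and for $r=-2$ we get $2ay'-ya'=2g(\phi)v'y$.
Since $g(\phi)<0$, in both cases $(y^2/a)'=y(2ay'-ya')/a^2\le0$ on $(0,1)$.
As $y^2/a$ is nonnegative and tends to zero at $0$, again $y=0$.

Letting $\phi\to1$ gives $\E[z_0z_1/\|Ps\|^2]=0$ for almost every $e$.
This is condition (a) of Lemma~\ref{lem:harmonic}.
\end{proof}

\paragraph{Nonuniform seeds and PageRank.}
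For $r=-1$ the leading term above vanishes, as it must for fixed seeds.
The same limit, taken in other directions, shows that these are the only
exceptions.

\begin{lemma}
\label{lem:pagerank}
If $(-1,\nu)$ is integrable, then the seed is fixed or uniform.
\end{lemma}
\begin{proof}
Let $m_j=s^TB^js$ and $x=Bs/\sqrt{m_2}$.
After a change of sign, $\omega=B^{-1}\bullet dX=2\E[m_2^{-1/2}d(s^Tx)]$, that is,
\begin{equation}
\label{eqn:pr}
\omega=\E\left[\frac{2\,dm_1}{m_2}-\frac{m_1\,dm_2}{m_2^2}\right],\qquad
d\omega=\E\left[\frac{dm_1\wedge dm_2}{m_2^2}\right].
\end{equation}
Suppose that the seed is not fixed.
Take two independent points in its support and a generic $h$ outside their span.
Let $B=\eps hh^T+P+H$, where $H$ is a small symmetric matrix supported on a given
three-dimensional subspace of $h^\perp$.
Let $\hat\omega$ be the form (\ref{eqn:pr}) in the variable $H$, for the matrix
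$P+H$ and the seed $\hat s$, and put $a(H)=\E[z_0^2/\|(P+H)s\|^2]$.

As $\eps\to0$, the restrictions of $\omega$ and $d\omega$ to the $H$-directions
tend to $\hat\omega$ and $d\hat\omega$.
Moreover $\omega(hh^T)\to2a$, and $d\omega(hh^T,\cdot)\to-da$ on the
$H$-directions.
Indeed, all the integrands involved are $O(\|Ps\|^{-2})$ uniformly in $\eps$.
Integrability therefore gives
\begin{equation}
\label{eqn:factor}
2a\,d\hat\omega+\hat\omega\wedge da=0 .
\end{equation}
We expand this at $H=0$.
Define
$$
q(H,A)=\E\big[\hat s^THA\hat s-(\hat s^TH\hat s)(\hat s^TA\hat s)\big],\qquad
\Lambda=\frac1{a(0)}\E\left[\frac{z_0^2}{\|Ps\|^2}\,\hat s\hat s^T\right].
$$
Up to errors $O(\|H\|^2)$, we have $\hat\omega=-2q(H,dH)$ and
$d\hat\omega=\E[d(\hat s^TH\hat s)\wedge d(\hat s^TH^2\hat s)]$.
Also $da=-2a\,\Lambda\bullet dH$ at $H=0$.
So the linear part of (\ref{eqn:factor}), evaluated on directions $A$ and $C$, is
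\begin{multline}
\label{eqn:moment}
\E\big[(\hat s^THA\hat s)(\hat s^TC\hat s)-(\hat s^THC\hat s)(\hat s^TA\hat s)\big]\\
=q(H,A)\,\Lambda\bullet C-q(H,C)\,\Lambda\bullet A .
\end{multline}

Take an orthonormal eigenbasis $e_1,\dots,e_{n-1}$ of $\Lambda$ on $h^\perp$.
The eigenvalues $\mu_i\ge0$ sum to $1$, and $\mu_i=0$ exactly when $\hat s_i=0$
almost surely.
By the choice of $h$, the rank of $\Lambda$ is at least two, so all $\mu_i<1$.
Put $t_{ij}=\E[\hat s_i^2\hat s_j^2]$, $P_i=e_ie_i^T$,
$E_{ij}=e_ie_j^T+e_je_i^T$ and $q_{ij}=q(E_{ij},E_{ij})$.
For distinct $i,j,l$, apply (\ref{eqn:moment}) with $(H,A,C)$ equal to
$(P_i,P_i,P_j)$, $(E_{ij},E_{ij},P_l)$ and $(E_{ij},E_{ij},P_i)$.
We get
$$
(1-\mu_i)t_{ij}=q(P_i,P_i)\mu_j,\qquad
t_{il}+t_{jl}=q_{ij}\mu_l,\qquad
t_{ii}-t_{ij}=q_{ij}\mu_i .
$$
The first relation and the symmetry of $t$ give $t_{ij}=\kappa\mu_i\mu_j$ for all
$i\ne j$, with a constant $\kappa$.
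The other two then give
\begin{equation}
\label{eqn:tii}
t_{ii}=\kappa\mu_i(\mu_i+2\mu_j)\quad
\mbox{if $i\ne j$ and $\mu_l>0$ for some $l\notin\{i,j\}$.}
\end{equation}
In particular $\kappa\neq0$, since $t_{ii}>0$ when $\mu_i>0$.

Suppose that only $\mu_1$ and $\mu_2$ are positive.
Taking $j=3$ in (\ref{eqn:tii}) gives $t_{ii}=\kappa\mu_i^2$ for $i=1,2$.
The third relation gives $\kappa(\mu_1-\mu_2)=q_{12}=\kappa(\mu_2-\mu_1)$.
So $\mu_1=\mu_2$ and $\E(\hat s_1^2-\hat s_2^2)^2=0$.
The same must hold after rotating the eigenvectors $e_1,e_2$ by $\pi/4$, so also
$\hat s_1\hat s_2=0$ almost surely.
This contradicts $\|\hat s\|=1$.

Thus the rank is at least three, and (\ref{eqn:tii}) holds for all $i\neq j$.
Using it for two indices $i$ with $\mu_i>0$, we see that all the $\mu_j$ are equal.
So every orthonormal basis of $h^\perp$ is an eigenbasis, and in each of them
$\E\hat s_i^2=\sum_jt_{ij}$ is independent of $i$.
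This is condition (b) of Lemma~\ref{lem:harmonic}.
\end{proof}

\paragraph{Uniform seeds and cross-ratios.}
Let $s=\xi/\|\xi\|$ with $\xi$ standard Gaussian, and let $w_1,\dots,w_n$ be the
eigenvalues of $B^2$.
By symmetry, $X$ is diagonal in an eigenbasis of $B$.
Its eigenvalues are $p_i=w_i\Phi_i$, where $\Phi(w)=\E\log\sum_jw_j\xi_j^2$ and
$\Phi_i=\partial\Phi/\partial w_i$.
Put $\Pi(t)=\prod_j(1+2tw_j)^{-1/2}$, and let $c_{ij}=-\partial\Phi_i/\partial w_j$
for $i\ne j$.
From $1/S=\int_0^\infty e^{-tS}dt$ we obtain
$$
\Phi_i=\int_0^\infty\frac{\Pi(t)\,dt}{1+2tw_i},\qquad
c_{ij}=\int_0^\infty\frac{t\,\Pi(t)\,dt}{(1+2tw_i)(1+2tw_j)}>0 .
$$
The first formula is known from the study of spatial sign covariance
matrices~\cite{DTV}.
For $i\neq j$ it follows that
\begin{equation}
\label{eqn:epd}
\partial p_i/\partial w_j=-w_ic_{ij},\qquad 2(w_i-w_j)c_{ij}=\Phi_j-\Phi_i .
\end{equation}
The second identity is the classical Euler--Poisson--Darboux equation.

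\begin{lemma}
\label{lem:uniform}
If $\nu$ is uniform and $(r,\nu)$ is integrable, then $r\in\{-2,0,2\}$.
\end{lemma}
\begin{proof}
Let $r\ne0$.
Vary distinct $w_1,\dots,w_4$, keep the other $w_i$ equal to $1$, and put
$u_i=w_i^{r/2}$.
By (\ref{eqn:epd}),
$$
d\omega=\frac1r\sum_idu_i\wedge dp_i
=-\frac12\sum_{i<j\le4}(u_i-u_j)c_{ij}\,dw_i\wedge dw_j .
$$
Let $C=(c_{12}c_{34},\,c_{13}c_{24},\,c_{14}c_{23})$, and for any vector $u$ let
$$
T(u)=\big((u_1-u_2)(u_3-u_4),\ (u_1-u_3)(u_4-u_2),\ (u_1-u_4)(u_2-u_3)\big).
$$
The entries of $T(u)$ always sum to zero.
Differentiating $\omega\wedge d\omega=0$ gives $d\omega\wedge d\omega=0$, which
reads $T(u)\cdot C=0$.
By (\ref{eqn:epd}), $4\,T(w)\cdot C$ is the sum of the entries of $T(\nabla\Phi)$,
so $T(w)\cdot C=0$ as well.

The vector $C$ is not a multiple of $(1,1,1)$.
Indeed, symmetrizing the double integral gives
$$
\frac{c_{13}c_{24}-c_{14}c_{23}}{(w_1-w_2)(w_3-w_4)}
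=\int_0^\infty\!\!\int_0^\infty
\frac{2(t-t')^2\,tt'\,\Pi(t)\Pi(t')}{\prod_{i\le4}(1+2tw_i)(1+2t'w_i)}\,dt\,dt'>0 .
$$
So $T(u)$ and $T(w)$ are orthogonal to the same two independent vectors in $\R^3$,
and they are parallel.
In other words, $w\mapsto w^{r/2}$ preserves cross-ratios.
It is therefore a M\"obius transformation, and $r/2=\pm1$.
\end{proof}

\noindent
Lemmas~\ref{lem:generic}--\ref{lem:uniform} show that
\begin{quote}
$(**)$ if $(r,\nu)$ is integrable, then either $r=-1$ and the seed is fixed, or
$r\in\{-2,0,2\}$ and the seed is uniform.
\end{quote}
With Lemma~\ref{lem:form} and $(*)$, this proves that every pair $(f,\nu)$ not
listed in Theorem~\ref{thm:vector} has a cycle.

\paragraph{The four regularizers.}
The next lemma completes the proof of Theorem~\ref{thm:vector}.
The fixed seed case is from~\cite{MOV} and the heat kernel case is
from~\cite{CDST}; we include their short proofs.

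\begin{lemma}
Each procedure listed in Theorem~\ref{thm:vector} is regularized by a convex
function.
\end{lemma}
\begin{proof}
For a fixed seed, let $M=L+cI$, $F(X)=-s^TXs$ and $\eta=s^TM^{-1}s$.
By the Cauchy--Schwarz inequality $M-ss^T/\eta\succeq0$, and this matrix
annihilates $M^{-1}s$.
So the output is optimal.

Now let the seed be uniform.
We may add a multiple of $I$ to $L$ in the objective, and we may absorb a positive
factor into $\eta$.
Also, $p(w)$ does not change when $w$ is rescaled.
So we may assume that the eigenvalues $\lambda_i$ of $L$ are as below, and that
$w$ lies on the hypersurface $\Gamma$ shown.
Here $\Psi=\int_0^\infty\Pi(t)\,dt$.
$$
\begin{array}{l|ccc}
f^2 & \lambda_i & \Gamma & \lambda\cdot dp\ \mbox{ on }\Gamma\\ \hline
\mbox{heat kernel} & -\log w_i & \prod_iw_i=1 & d(\lambda\cdot p+\Phi)\\
\mbox{PageRank} & 1/w_i & \prod_iw_i=1 & n\,d\Psi\\
\mbox{lazy step} & -w_i & \sum_iw_i=1 & \frac12\,d\Phi
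\end{array}
$$
We verify the last column.
In the first row, $p\cdot d\lambda=-d\Phi$.
In general, since $\sum_ip_i=1$, the coefficient of $dw_j$ in $\lambda\cdot dp$ is
$\sum_{i\ne j}(\lambda_j-\lambda_i)w_ic_{ij}$.
By (\ref{eqn:epd}), this equals $(n\Phi_j-\sum_i\Phi_i)/(2w_j)$ in the second row.
There we use $\Phi_j=\Psi+2w_j\,\partial\Psi/\partial w_j$ and $\sum_jdw_j/w_j=0$.
In the third row it equals $(\Phi_j-1)/2$, and we use $\sum_jdw_j=0$.

Let $y$ be the orthogonal projection of $\lambda$ onto the hyperplane
$\sum_iy_i=0$.
The map $w\mapsto y$ is a diffeomorphism from $\Gamma$ onto a convex open subset
$\Omega$ of this hyperplane.
In the third row $\Omega$ is a simplex, and in the other two it is the whole
hyperplane.
(In the second row, each line parallel to $(1,\dots,1)$ crosses
$\{\lambda>0:\prod_i\lambda_i=1\}$ exactly once, transversally.)
Since $y\cdot dp=\lambda\cdot dp$ is exact, we have $p\cdot dy=-d\psi$ for a
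function $\psi$ on $\Omega$.
This function is invariant under permutations, because $d\psi$ and the point $0$
are.

The matrix $(\partial p_i/\partial\log w_j)$ is the combinatorial Laplacian of the
complete graph with weights $w_iw_jc_{ij}>0$.
Its kernel is the direction of rescaling, which is transversal to $\Gamma$.
So the Hessian $-\partial p/\partial y$ of $\psi$ is nonsingular on $\Omega$.
At $y=0$ it is positive definite, since there $d\log w$ is a negative multiple of
$dy$.
By connectedness it is positive definite everywhere, and $\psi$ is convex.
Define the convex function
$$
F(X)=\sup\big\{-(O\diag(y')O^T)\bullet X-\psi(y')\ :\
y'\in\Omega,\ O\mbox{ orthogonal}\big\}.
$$
Shift $L$ so that its eigenvalues are $y$.
Then $L\bullet X+F(X)\ge-\psi(y)$ for every $X$.
By von Neumann's trace inequality and the symmetry of $\psi$, we have
$F(X(L))=\sup_{y'}\{-y'\cdot p-\psi(y')\}$.
The expression in braces is concave and stationary at $y'=y$.
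So $X(L)$ attains the lower bound $-\psi(y)$.
\end{proof}

\subsection{The Power, Lanczos and Conjugate Gradient methods}

We now turn to the three methods left open in~\cite{MO}.

\begin{theorem}
\label{thm:iter}
For every seed distribution, each of the following procedures has a cycle, and
so is not regularized:
\begin{enumerate}
\item
every polynomial method, and in particular the Power Method with any shift and any
$k\ge1$;
\item
the Lanczos method with $2\le k\le n-1$, if $n\ge7$;
\item
the Conjugate Gradient method with $5\le k\le n-1$.
\end{enumerate}
\end{theorem}

\noindent
The range of $k$ in part 2 is the best possible.
For $k=1$ the output does not depend on $L$, and an indicator function regularizes
it.
For $k\ge n$ and a uniform seed the output is exact, and $F=0$ will do.

\paragraph{Polynomial filters and the Power Method.}
Given a nonconstant polynomial $f$, choose $\lambda_0\in(0,1)$ with
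$f(\lambda_0)f'(\lambda_0)\ne0$, and scale $f$ so that $f(\lambda_0)=1$.
Suppose that there is no cycle.
By Lemma~\ref{lem:form}, $(*)$ and $(**)$, near $\lambda_0$ the function $f$ is an
exponential, or a nonconstant affine function raised to the power $-1$ or
$\pm\frac12$.
None of these is a polynomial.
This proves part 1.

\paragraph{Eigenvalue clusters and the Lanczos method.}
The Lanczos output is unchanged by $L\mapsto aI+bL$ with $b>0$, and such a map takes
cycles to cycles.
So it is enough to find a cycle of arbitrary symmetric matrices, which can then be
moved close to $\lambda_0I$.
The next two lemmas prove part 2.
We write $X_j=X(L_j)$.

\begin{lemma}
For $4\le k\le n-1$, the Lanczos method has a cycle of length two.
\end{lemma}
\begin{proof}
Split $\R^n$ into $k+1$ nonzero orthogonal subspaces, with projections $P_i$, such
that $s_i=\|P_is\|$ satisfies $\E s_i^{-4/5}<\infty$ for all $i$.
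By Fubini's theorem, almost every rotation of a given splitting has this property.
For $0<\delta\le\eps\le\frac12$, let $L(\delta)=\sum_i\mu_iP_i$, where
$$
(\mu_1,\dots,\mu_5)=(0,\ \eps,\ 1,\ 2+\delta,\ 2),\qquad \mu_i=i\ \mbox{ for }i\ge6 .
$$
Let $L'(\delta)$ be the same matrix with $P_3$ and $P_4$ exchanged.
Implied constants below do not depend on $\eps$, $\delta$ or $s$.

In the orthonormal vectors $P_is/s_i$, the Krylov space of $L(\delta)$ is the
hyperplane of $\R^{k+1}$ with normal
$u_i=1/\big(s_i\prod_{j\ne i}(\mu_i-\mu_j)\big)$.
This holds because a $k$-th divided difference annihilates polynomials of degree
less than $k$.
Note that $s_i|u_i|$ is of order $1/\eps$ for $i=1,2$, of order $1/\delta$ for
$i=4,5$, and of order $1$ otherwise.
The minimum Rayleigh quotient $\theta$ on this hyperplane lies in $(0,\eps)$, since
$u_1u_2\neq0$.
The Lagrange conditions give
\begin{equation}
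\label{eqn:secular}
x_i\propto\frac{u_i}{\mu_i-\theta},\qquad
\frac{u_1^2}{\theta}=\frac{u_2^2}{\eps-\theta}+\sum_{i\ge3}\frac{u_i^2}{\mu_i-\theta}.
\end{equation}
It follows that $\theta\lesssim\delta^2/(\eps s_1)^2$ and
$|x_3|\le|x_3/x_1|\lesssim\eps^2/s_3$.
We also have $x_3^2\le\theta\le\eps$.
Taking geometric means with weights $\frac25$ and $\frac35$, we obtain
\begin{equation}
\label{eqn:upper}
\E\theta\lesssim\eps\,(\delta^2/\eps^3)^{2/5},\qquad \E x_3^2\lesssim\eps^{11/5}.
\end{equation}

Next, fix $\sigma>0$ such that the event $\{\min_is_i\ge\sigma\}$ has positive
probability.
On this event, (\ref{eqn:secular}) gives $\theta/(\eps-\theta)\le u_1^2/u_2^2\lesssim1$,
and then $1/\theta\asymp1/\eps+\eps^2/\delta^2$.
If $\delta^2\gtrsim\eps^3$, then $\theta\asymp\eps$, the vector
$(u_i/(\mu_i-\theta))_i$ has norm of order $\eps^{-2}$, and
$|x_4|\asymp\eps^2/\delta\ge\eps$.
Thus
\begin{equation}
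\label{eqn:lower}
\E\theta\gtrsim\eps\quad\mbox{and}\quad\E x_4^2\gtrsim\eps^2
\qquad\mbox{if }\delta^2\gtrsim\eps^3 .
\end{equation}

The same estimates hold for $L'(\delta)$, with the indices $3$ and $4$ exchanged.
In both families, $\E\theta$ is continuous in $\delta$, tends to zero with $\delta$,
and is $\gtrsim\eps$ at $\delta=\eps$.
So we can choose $L_1=L(\delta_1)$ and $L_2=L'(\delta_2)$ with
$L_1\bullet X_1=L_2\bullet X_2\gtrsim\eps$.
By (\ref{eqn:upper}), both $\delta_j^2\gtrsim\eps^3$, so (\ref{eqn:lower}) applies.
Now $L_1-L_2=(1+\delta_1)P_4-(1+\delta_2)P_3$.
For small $\eps$, (\ref{eqn:upper}) and (\ref{eqn:lower}) give
$(L_1-L_2)\bullet X_1>0>(L_1-L_2)\bullet X_2$.
Hence $L_2\bullet X_1<L_2\bullet X_2$ and $L_1\bullet X_2<L_1\bullet X_1$.
\end{proof}

\begin{lemma}
For $k\in\{2,3\}$ and $n\ge k+4$, the Lanczos method has a cycle of length two.
\end{lemma}
\begin{proof}
Split $\R^n$ orthogonally into three lines, a subspace $V_1$ of dimension $k-2$, and
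a subspace $V_0$ of dimension at least $3$.
Let $z_1,z_2,z_3$ be the coordinates of $s$ on the lines, and let $s_0$ be the norm
of its projection onto $V_0$.
After almost any rotation of the splitting, $\E s_0^{-2}<\infty$, and the projections
of $s$ onto the nonzero summands are almost surely nonzero.
For $a\in\R^3$, let $L(a)$ have eigenvalue $0$ on $V_0$, eigenvalue $2$ on $V_1$, and
eigenvalue $1+a_i$ on the $i$-th line.
Put $\bar a=\sum_iz_i^2a_i/\sum_iz_i^2$ and $\beta=2^{2-k}$.

We claim that, as $\delta\to0$ and locally uniformly in $a$, the matrix
$X(L(\delta a))$ has trace $o(\delta^2)$ on $V_1$, and its diagonal entry on the
$i$-th line is $\delta^2\rho_i(a)+o(\delta^2)$, where
$$
\rho_i(a)=\beta^2\,\E\big[z_i^2(a_i-\bar a)^2/s_0^2\big].
$$
To see this, apply the trial polynomial
$(1-\lambda/(1+\delta\bar a))(1-\lambda/2)^{k-2}$ to $s$.
It shows that the minimum Rayleigh quotient is $O(\delta^2/s_0^2)$, uniformly in $s$.
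The same bound then holds for the squared norm of $x$ outside $V_0$.
By dominated convergence it suffices to treat a fixed $s$.
Write $x\propto\pi_\delta(L)s$, with $\deg\pi_\delta<k$ and $\pi_\delta(0)=1$.
At the nonzero eigenvalues $\pi_\delta$ is $O(\delta)$, so by interpolation it tends
to $(1-\lambda)(1-\lambda/2)^{k-2}$.
Hence $\pi_\delta(1+\delta a_i)=\delta\beta(m_\delta-a_i)+o(\delta)$ for some bounded
$m_\delta$.
The sum $\sum_iz_i^2(m-a_i)^2$ is minimized only at $m=\bar a$.
So comparison with the trial polynomial forces $m_\delta\to\bar a$, and also
$\pi_\delta(2)=o(\delta)$ if $k=3$.
This proves the claim.

Let $Q=\rho_1+\rho_2+\rho_3$.
There are $a,a'$ with $Q(a)=Q(a')=1$ and
\begin{equation}
\label{eqn:wrong}
(a-a')\cdot(\rho(a)-\rho(a'))>0 .
\end{equation}
Suppose not.
Since $\rho$ is even, changing the signs of $a$ and $a'$ shows that
$a\cdot\rho(a')=a\cdot\rho(a)$ for all $a,a'$ in $\{Q=1\}$.
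This set spans $\R^3$, so $\rho$ is constant on it, and each $\rho_i$ is a nonnegative
multiple of $Q$.
But the coefficient of $a_2a_3$ is positive in $\rho_1$ and negative in $\rho_2$, a
contradiction.

Now let $L_1=L(\delta a)$ and $L_2=L(\delta\tau a')$, with $\tau\in[\frac12,2]$.
The quantity $(L_1+L_2)\bullet(X_1-X_2)$ is continuous in $\tau$ and equals
$2\delta^2(1-\tau^2)+o(\delta^2)$.
So it vanishes for some $\tau=1+o(1)$.
For this $\tau$, the quantity $\delta^{-3}(L_1-L_2)\bullet(X_1-X_2)$ tends to the
left side of (\ref{eqn:wrong}).
Hence $L_1\bullet(X_1-X_2)=L_2\bullet(X_2-X_1)>0$ for small $\delta$.
\end{proof}

\paragraph{Finite termination and Conjugate Gradient.}
Let $5\le k\le n-1$, and suppose that there is no cycle.
If $L-\lambda_0I$ has rank at most four, then $L$ has at most five distinct
eigenvalues, and the $k$-th iterate is exactly $M^{-1}s$.
On such inputs the method is the vector procedure of PageRank.
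By $(*)$ and $(**)$, the seed is fixed.

Choose $L$ close to $\lambda_0I$ such that $s,Ls,\dots,L^{n-1}s$ are independent.
The residual $e=s-My$ is then nonzero, because $k<n$.
It is orthogonal to $s$ and $y$.
Moreover, $y$ is not a multiple of $s$, since otherwise $e$ would lie in $K_k$.
Let $O_t$ be the rotation by the angle $t$ that turns the component of $y$
orthogonal to $s$ towards $e$, and let $L_t=O_tLO_t^T$.
As $O_ts=s$, the iterate for $L_t$ is $O_ty$.
The quantity $L_t\bullet X(L_{t+\tau})$ does not depend on $t$.
Its derivative at $\tau=0$ is a positive multiple of $e^TMy=-\|e\|^2<0$.
So the matrices $L_{2\pi j/m}$ form a cycle for large $m$.
This contradiction proves part 3 and completes the proof of
Theorem~\ref{thm:iter}.

\section{Discussion and Conclusion}

Our results draw on, and can be compared with, work in several areas.
\begin{itemize}
\item
In graph-based data analysis, Perry and Mahoney give a Bayesian interpretation of
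the regularized SDPs of~\cite{MO}, with $F$ derived from a prior~\cite{PM}.
Mahoney, Orecchia and Vishnoi characterize PageRank vectors through a correlation
constraint~\cite{MOV}.
Gleich and Mahoney identify an $\ell_1$ penalty behind the push algorithm, for a
different loss~\cite{GM}.
\item
In online learning, Allen-Zhu, Liao and Orecchia use the regularizers that produce
negative powers of $cI+L$~\cite{ALO}.
Carmon, Duchi, Sidford and Tian show that
$Y\mapsto\E[e^{Y/2}ss^Te^{Y/2}/s^Te^Ys]$ is the gradient of a convex function when
$s$ is uniform~\cite{CDST}.
They note that they do not know whether it is a gradient when $s$ is fixed.
A gradient has $d\omega=0$, so Lemma~\ref{lem:generic} shows that for $n\ge4$ it is a
gradient only when $s$ is uniform, up to sign.
\item
In machine learning, limits on explaining gradient methods by data-independent
penalties are proved by Dauber, Feder, Koren and Livni~\cite{DFKL}, by Vardi and
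Shamir~\cite{VS}, and by Zhang, Xu, Luo and Zhang~\cite{ZXLZ}.
These concern stochastic convex optimization and small neural networks.
For least squares, early stopping is equivalent to a penalty that does depend on the
data~\cite{SLR}.
\item
In economics, cycles of revealed preference and their relation to the Frobenius
condition are classical~\cite{Afriat,HR}.
There $L$ is a price vector, $X(L)$ is a demand, and $-F$ is a utility.
\end{itemize}
We are not aware of an earlier classification, or of an earlier impossibility
theorem, for the eigenvector procedures considered here.

Our negative results concern exact optimization with the Rayleigh quotient as the
loss.
They do not say that early stopping has no statistical benefit; for Conjugate
Gradient in regression, see~\cite{HRS}.
They also leave room for other losses.
For instance, $(cI-L)^k$ is a heat kernel for the matrix $-\log(cI-L)$ when $c>2$.
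So, by~\cite{CDST}, the Power Method from a uniform seed is regularized for the loss
$-\log(cI-L)\bullet X$.
Theorem~\ref{thm:iter} shows that the loss really has to be changed.

Some cases are not settled here.
We have not treated Conjugate Gradient with $k\in\{2,3,4\}$ from a random seed; for a
fixed seed our argument covers all $2\le k\le n-1$.
Our cycles consist of weighted graphs with self-loops, and a smaller class of inputs
may admit more regularized procedures.
Finally, we have kept the filter and the number of steps independent of the graph.
It would be interesting to know whether a stopping rule that adapts to the graph can
restore exact regularization for a truncated Krylov method.

\begin{thebibliography}{99}

\bibitem{Afriat}
S.~N. Afriat.
The construction of utility functions from expenditure data.
\emph{International Economic Review}, 8:67--77, 1967.

\bibitem{ALO}
Z.~Allen-Zhu, Z.~Liao, and L.~Orecchia.
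Spectral sparsification and regret minimization beyond matrix multiplicative updates.
In \emph{STOC}, 2015. arXiv:1506.04838.

\bibitem{CDST}
Y.~Carmon, J.~C. Duchi, A.~Sidford, and K.~Tian.
A rank-1 sketch for matrix multiplicative weights.
In \emph{COLT}, 2019. arXiv:1903.02675.

\bibitem{DFKL}
A.~Dauber, M.~Feder, T.~Koren, and R.~Livni.
Can implicit bias explain generalization? Stochastic convex optimization as a case study.
In \emph{NeurIPS}, 2020. arXiv:2003.06152.

\bibitem{DTV}
A.~D\"urre, D.~E. Tyler, and D.~Vogel.
On the eigenvalues of the spatial sign covariance matrix in more than two dimensions.
arXiv:1512.02863, 2015.

\bibitem{GM}
D.~F. Gleich and M.~W. Mahoney.
Anti-differentiating approximation algorithms: a case study with min-cuts, spectral, and flow.
In \emph{ICML}, 2014.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
\emph{Inequalities}.
Cambridge University Press, 1934.

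\bibitem{HRS}
L.~Hucker, M.~Rei{\ss}, and T.~Stark.
Comparing regularisation paths of (conjugate) gradient estimators in ridge regression.
arXiv:2503.05542, 2025.

\bibitem{HR}
L.~Hurwicz and M.~K. Richter.
Ville axioms and consumer theory.
\emph{Econometrica}, 47(3):603--620, 1979.

\bibitem{MO}
M.~W. Mahoney and L.~Orecchia.
Implementing regularization implicitly via approximate eigenvector computation.
In \emph{ICML}, 2011. arXiv:1010.0703.

\bibitem{MOV}
M.~W. Mahoney, L.~Orecchia, and N.~K. Vishnoi.
A local spectral method for graphs: with applications to improving graph partitions
and exploring data graphs locally.
\emph{Journal of Machine Learning Research}, 13, 2012. arXiv:0912.0681.

\bibitem{PM}
P.~O. Perry and M.~W. Mahoney.
Regularized Laplacian estimation and fast eigenvector approximation.
In \emph{NIPS}, 2011. arXiv:1110.1757.

\bibitem{SLR}
R.~Sonthalia, J.~Lok, and E.~Rebrova.
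On regularization via early stopping for least squares regression.
arXiv:2406.04425, 2024.

\bibitem{VS}
G.~Vardi and O.~Shamir.
Implicit regularization in ReLU networks with the square loss.
In \emph{COLT}, 2021.

\bibitem{ZXLZ}
L.~Zhang, Z.-Q.~J. Xu, T.~Luo, and Y.~Zhang.
Limitation of characterizing implicit regularization by data-independent functions.
arXiv:2201.12198, 2022.

\end{thebibliography}

\end{document}
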